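\documentclass[11pt]{article}

\usepackage[margin=2.35cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{claim}[thm]{Claim}
\newtheorem{cor}[thm]{Corollary}

\newcommand{\eps}{\varepsilon}

\title{A short proof of the multicolour bipartite Ramsey bounds\\ for paths and cycles}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
\noindent
How large must $N$ be to force a monochromatic path or cycle on $2n$ vertices in every $k$-edge-colouring of $K_{N,N}$? Buci\'c, Letzter and Sudakov proved that $N=(2k-3+o(1))n$ suffices for $k\ge4$, which is asymptotically tight for four colours, and they gave a better bound for larger $k$. Their proof is an induction on $k$ that starts from their earlier solution of the three-colour problem. We obtain both bounds from one short weighting argument, which needs neither induction nor the three-colour theorem. It also slightly improves their bounds for every $k\ge5$.
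\end{abstract}

\section{Introduction}

By Ramsey's theorem \cite{ramsey}, a monochromatic copy of a given graph $H$ cannot be avoided when the edges of a large enough complete graph are coloured with $k$ colours. Paths and cycles are among the few graphs for which we have a good idea of what `large enough' means. For paths, the answer was found for two colours by Gerencs\'er and Gy\'arf\'as \cite{gg}, and asymptotically for three by Figaj and {\L}uczak \cite{fl}; see Knierim and Su \cite{ks} for bounds with more colours.

When $H$ is bipartite, the same question can be asked with a bipartite host. The \emph{$k$-colour bipartite Ramsey number} of $H$ is the smallest $N$ such that no $k$-colouring of the edges of $K_{N,N}$ avoids a monochromatic $H$. Faudree and Schelp \cite{fs} and Gy\'arf\'as and Lehel \cite{gl} found it for paths and two colours. For three colours and a path or cycle of order $2n$, Buci\'c, Letzter and Sudakov \cite{bls3} showed that it is $(3+o(1))n$, and a recent preprint of Ai and Yin \cite{ay} gives the exact value for long cycles. DeBiasio, Gy\'arf\'as, Krueger, Ruszink\'o and S\'ark\"ozy \cite{dgkrs} gave the lower bounds $(5-o(1))n$ for four colours and $(2k-4-o(1))n$ for $k\ge5$ colours.

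This paper gives a simpler proof of the following upper bound, the main theorem of \cite{bls}. Throughout, $k$ is fixed and $o(1)$ refers to $n\to\infty$.

\begin{thm}[Buci\'c, Letzter and Sudakov \cite{bls}]\label{thm:main}
For every $k\ge4$, the path and the cycle on $2n$ vertices have $k$-colour bipartite Ramsey number at most $(2k-3+o(1))n$.
\end{thm}

For $k=4$ this meets the lower bound.

\begin{cor}[\cite{bls}]\label{cor:four}
The path and the cycle on $2n$ vertices have $4$-colour bipartite Ramsey number $(5+o(1))n$.
\end{cor}

A second theorem of \cite{bls}, stated there for $k\ge8$, lowers the coefficient $2k-3$ to $2k-3.5+\frac1{k-2}$. Changing one parameter in our proof gives this as well, in a slightly stronger form.

\begin{thm}\label{thm:better}
For every $k\ge5$, the path and the cycle on $2n$ vertices have $k$-colour bipartite Ramsey number at most $(\alpha_k+o(1))n$, where
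\[
\alpha_k=k-2+\sqrt{k^2-3k+4}\;<\;2k-3.5+\frac1{k-2}.
\]
\end{thm}

The proof in \cite{bls} fixes a minimum vertex cover in each colour and counts the \emph{special} vertices, those that lie in only one of the covers. It uses them to find a large complete bipartite subgraph that misses a colour, and then applies induction on $k$. The base case is the three-colour theorem of \cite{bls3}, whose proof is another induction, on $n$, with several pages of case analysis. The better bound for larger $k$ requires in addition a finer count, a recursion lemma and two theorems on unbalanced complete bipartite graphs.

We keep the covers and the special vertices, and Claims~\ref{claim:many} and~\ref{claim:structure} below are adapted from \cite{bls}. The new idea is to have every vertex share the same total weight among the colours in whose covers it lies, as evenly as its degrees allow. We then look only at the colour that receives the most weight, and find that its cover is too small to carry it. This replaces both inductions and all the auxiliary Ramsey results. A related count without induction, but also without the sharing of weight, was used by Bal, DeBiasio and Oren-Dahan \cite{bdo} for double stars.

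\subsection{Organisation of the paper}

Section~\ref{sec:cm} contains the weighting argument, which bounds the bipartite Ramsey number of connected matchings and uses only K\H{o}nig's theorem. In Section~\ref{sec:regularity} we pass to paths and cycles by {\L}uczak's method, as in \cite{bls}. Section~\ref{sec:lower} recalls the lower bound needed for Corollary~\ref{cor:four}, and Section~\ref{sec:remarks} discusses the limits of the argument.

\section{Monochromatic connected matchings in \texorpdfstring{$K_{N,N}$}{K(N,N)}}\label{sec:cm}

A \emph{connected $n$-matching} is a set of $n$ disjoint edges lying in one component of a graph. It is \emph{monochromatic} if it is a connected matching in the spanning subgraph formed by one colour. We identify components with their vertex sets, and count isolated vertices as components.

\begin{thm}\label{thm:cm}
Let $k\ge4$ and $n\ge1$ be integers, and let $\theta\in[\frac12,1]$ satisfy
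\[
\textup{(a)}\ \ \theta(2k-4+\theta)\ge k,\qquad
\textup{(b)}\ \ \theta(k+4)\ge16-2k,\qquad
\textup{(c)}\ \ \theta(k-4+\theta)\ge1 .
\]
If $N>(2k-4+\theta)n$, then every $k$-colouring of $K_{N,N}$ has a monochromatic connected $(n+1)$-matching.
\end{thm}

The value $\theta=1$ satisfies all three conditions for every $k\ge4$, and it is the only value needed for Theorem~\ref{thm:main}.

\begin{proof}
Suppose that some $k$-colouring of $K_{N,N}$, with sides $X$ and $Y$, has no such matching. Write $d_c(v)$ for the degree of $v$ in colour $c$, and fix a minimum vertex cover $T_c$ of the edges of colour $c$. It restricts to a minimum cover of each component $C$ of colour $c$, so K\H{o}nig's theorem gives
\begin{equation}\label{eq:konig}
|T_c\cap C|\le\min\{n,\ |C\cap X|,\ |C\cap Y|\}.
\end{equation}
In particular, $d_c(v)\le n$ whenever $v\notin T_c$. Since $N>kn$, every vertex lies in at least one cover. Following \cite{bls}, call it \emph{special} if it lies in exactly one.

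We now define the weights. Put $W=(k+\theta)n$, and note that $W\ge5n$, since (b) forces $\theta=1$ when $k=4$. Let
\[
f_c(v)=
\begin{cases}
0 & \text{if } v\notin T_c,\\
d_c(v)+n & \text{if } v\in T_c \text{ and $v$ is not special},\\
d_c(v)+3n & \text{if } v\in T_c \text{ and $v$ is special}.
\end{cases}
\]
A vertex $v$ that lies in $h$ covers has at least $N-(k-h)n$ edges in the corresponding $h$ colours. Hence, both when $h=1$ and when $h\ge2$,
\[
\sum_c f_c(v)\ge N-(k-4)n>W.
\]
By continuity, there is a level $\lambda_v>0$ at which the truncated weights
\[
w_c(v)=\min\{f_c(v),\lambda_v\}\qquad\text{satisfy}\qquad\sum_c w_c(v)=W.
\]
If one of these weights exceeds $W/2$, then all the others are below $W/2<\lambda_v$, and so have not been truncated. Therefore
\begin{equation}\label{eq:share}
w_c(v)\le\max\Big\{\frac W2,\ W-\sum_{c'\ne c}f_{c'}(v)\Big\}.
\end{equation}

The total weight is $2NW$, so some colour, say red, receives at least $2NW/k$. Write $T$, $d$ and $w$ for the red cover, degree and weight, and put $w(A)=\sum_{v\in A}w(v)$. By (a) we have $\theta N>kn$, so
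\begin{equation}\label{eq:heavy}
w(T)\ge\frac{2NW}{k}>2nN+2n^2 .
\end{equation}
Let $S$ be the set of special vertices in $T$, and let $s=|S|$.

\begin{claim}\label{claim:many}
We have $s>n$.
\end{claim}

\begin{proof}
Let $C$ be a red component whose sides have sizes $a\le b$. By \eqref{eq:konig},
\[
\sum_{v\in T\cap C}(d(v)+n)\le|T\cap C|\,b+|T\cap C|\,n\le nb+an=n|C|.
\]
Summing over the red components gives $w(T)\le2nN+2ns$. Now compare with \eqref{eq:heavy}.
\end{proof}

\begin{claim}\label{claim:structure}
The set $S$ lies in one side, and it meets exactly two red components.
\end{claim}

\begin{proof}
By \eqref{eq:konig} and Claim~\ref{claim:many}, $S$ meets at least two red components. Every edge within $S$ is red, because no other cover contains either of its ends. If $S$ met both sides, it would thus lie in a single red component, so $S$ lies in one side. Each vertex of $S$ has red degree at least $N-(k-1)n$. This exceeds $N/3$, as $2N>(4k-7)n\ge3(k-1)n$. Hence $S$ cannot meet three red components.
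\end{proof}

Say $S\subseteq X$, and let $U$ be the union of the two red components that meet $S$. Then $s\le|T\cap U|\le2n$. A vertex of $T\setminus S$ lies in a second cover, so by \eqref{eq:share} its red weight is at most $W-n$. It follows that
\begin{equation}\label{eq:inside}
w(T\cap U)\le2n(W-n)+sn .
\end{equation}
Each of the two components has at least $N-(k-1)n$ vertices in $Y$. Applying \eqref{eq:konig} to the other red components, we get
\begin{equation}\label{eq:outside}
|T\setminus U|\le|Y\setminus U|\le2(k-1)n-N<(2-\theta)n .
\end{equation}

\begin{claim}\label{claim:light}
Every $v\in T\setminus U$ satisfies $w(v)\le\max\{W/2,\ W-n-s\}$.
\end{claim}

\begin{proof}
If $v\in Y$, then none of the $s$ edges from $v$ to $S$ is red. Their ends in $S$ lie only in the red cover, so $v$ lies in the cover of every colour that appears on them. These colours contribute at least $s+n$ to the sum in \eqref{eq:share}, and the claim follows. If $v\in X$, then its red neighbours lie in $Y\setminus U$. As $v$ is not special, \eqref{eq:outside} gives $w(v)\le d(v)+n\le\frac52n\le W/2$.
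\end{proof}

Combining \eqref{eq:inside}, \eqref{eq:outside} and Claim~\ref{claim:light}, we obtain
\[
w(T)\le2n(W-n)+sn+(2-\theta)n\cdot\max\{W/2,\ W-n-s\}.
\]
If the maximum is $W/2$, then $s\le2n$ and (b) give
\[
w(T)\le\Big(3-\frac\theta2\Big)nW\le\frac{2(2k-4+\theta)}{k}\,nW<\frac{2NW}{k}.
\]
Otherwise the bound is linear in $s$, with coefficient $(\theta-1)n\le0$. We may then replace $s$ by $n$, and (c) gives
\[
w(T)\le\big(4k-5+2\theta-\theta(k-4+\theta)\big)n^2\le(4k-6+2\theta)n^2<2nN+2n^2 .
\]
In both cases we have contradicted \eqref{eq:heavy}.
\end{proof}

\section{From connected matchings to paths and cycles}\label{sec:regularity}

The material in this section is standard. It is outlined in \cite{bls}, and we give the details for completeness.

A pair $(A,B)$ of disjoint vertex sets in a graph is \emph{$\eps$-regular} if, whenever $A'\subseteq A$ and $B'\subseteq B$ satisfy $|A'|\ge\eps|A|$ and $|B'|\ge\eps|B|$, the edge densities of $(A',B')$ and $(A,B)$ differ by at most $\eps$. We quote two tools. The first is the multicolour form of Szemer\'edi's regularity lemma \cite{sz}, with clusters that respect the bipartition.

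\begin{lem}\label{lem:regularity}
For every $k$ and $\eps>0$ there is an $M$ with the following property. In every $k$-coloured $K_{N,N}$ with $N\ge M$ there are disjoint sets $X_1,\dots,X_m$ in one side and $Y_1,\dots,Y_m$ in the other, where $1/\eps\le m\le M$, all of the same size $p\ge(1-\eps)N/m$, such that all but at most $\eps m^2$ of the pairs $(X_i,Y_j)$ are $\eps$-regular in every colour.
\end{lem}

The second turns connected matchings into cycles. It is due to {\L}uczak \cite{luczak} and Figaj and {\L}uczak \cite{fl}; for this form see \cite[Lemma 16]{bls3}.

\begin{lem}\label{lem:lift}
Let $0<20\eps<\rho<1$, and let $p$ be sufficiently large in terms of $\eps$, $\rho$ and $M$. Let $G$ be a graph, and let $\Gamma$ be a graph whose vertices are at most $2M$ disjoint subsets of $V(G)$ of size $p$, and whose edges are $\eps$-regular pairs of density at least $\rho$. If $\Gamma$ has a connected $\ell$-matching, then $G$ has a cycle of every even length between $4$ and $2(1-9\eps/\rho)\ell p$.
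\end{lem}

The regular pairs form only an almost complete bipartite graph, so we need to fill in the missing edges. That this can be done by sorting the vertices into boundedly many types was shown in \cite{bls3}, and in greater generality by Letzter \cite{letzter}; see also \cite{ay}. Here is a short version of that argument.

\begin{lem}\label{lem:complete}
Let $q=(8k)^k$ and $0<\delta<1/q$, and let $\ell$ and $m$ be positive integers with $\ell\ge m/(2k)$. Suppose that all but at most $\delta^2m^2$ edges of $K_{m,m}$ can be $k$-coloured without a monochromatic connected $(\ell+1)$-matching. Then, for some $m'\ge(1-q\delta)m$, all the edges of $K_{m',m'}$ can be so coloured.
\end{lem}

\begin{proof}
For each colour $c$ fix a minimum cover $T_c$. It has at most $m$ vertices, and by K\H{o}nig's theorem at most $\ell$ in each component of colour $c$. Starting from the partition of the vertices into these components, repeatedly merge two parts whose union has at most $\ell$ vertices of $T_c$. When this is no longer possible, all parts but at most one have more than $\ell/2\ge m/(4k)$ vertices of $T_c$, so there are at most $4k$ parts.

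Divide each side into at most $q$ classes, by recording for every colour $c$ which part contains a vertex and whether the vertex lies in $T_c$. Delete all classes of size at most $\delta m$. This leaves at least $(1-q\delta)m$ vertices in each side.

Between any two remaining classes $A$ and $B$ in opposite sides there is a coloured edge, say of colour $c$. Thus $A\cup B$ lies in one part for colour $c$, and $T_c$ contains $A$ or $B$. Give colour $c$ to all edges between $A$ and $B$. In the resulting complete bipartite graph, every component of colour $c$ lies in one part and is covered by the at most $\ell$ vertices of $T_c$ in that part. Finally, delete vertices from the larger side to balance the graph.
\end{proof}

\begin{proof}[Proof of Theorems~\ref{thm:main} and~\ref{thm:better}]
For Theorem~\ref{thm:main} take $\theta=1$. For Theorem~\ref{thm:better} take $\theta=\alpha_k-(2k-4)$, the positive number that gives equality in (a). This equality yields $\frac12<\theta<\frac{k}{2k-4}=\frac12+\frac1{k-2}<1$, and with it the stated estimate for $\alpha_k$. Conditions (b) and (c) follow from $\theta>\frac12$ when $k\ge6$, and from $\theta=\sqrt{14}-3>\frac23$ when $k=5$. In either case put $\alpha=2k-4+\theta$.

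Fix $\eta>0$. It suffices to find a monochromatic cycle of length $2n$ in any $k$-coloured $K_{N,N}$ with $n$ large and $N\ge(1+\eta)\alpha n$. Let $\delta>0$ be small in terms of $k$ and $\eta$, and apply Lemma~\ref{lem:regularity} with $\eps=\delta^2$. Form a graph $\Gamma$ on the $2m$ clusters by joining $X_i$ to $Y_j$ whenever the pair is $\eps$-regular in every colour. Give this edge a colour whose density in the pair is at least $1/k$.

Let $\ell$ be the largest integer with $\alpha\ell<(1-q\delta)m$. Since $\alpha<2k$, $m\ge1/\eps$ and $\delta$ is small, we have $\ell\ge m/(2k)$. By Lemma~\ref{lem:complete} and Theorem~\ref{thm:cm}, the graph $\Gamma$ has a monochromatic connected $(\ell+1)$-matching. Lemma~\ref{lem:lift}, applied to its colour with $\rho=1/k$, gives monochromatic cycles of all even lengths from $4$ up to
\[
2(1-9k\eps)(\ell+1)p\ \ge\ 2(1-9k\eps)(1-q\delta)(1-\eps)\frac N\alpha\ \ge\ 2n. \qedhere
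\]
\end{proof}

\section{The lower bound for four colours}\label{sec:lower}

The lower bound in Corollary~\ref{cor:four} is due to DeBiasio et al.\ \cite{dgkrs}, who obtained it by blowing up a decomposition of $K_{5,5}$ into four star forests.

\begin{proof}[Proof of Corollary~\ref{cor:four}]
Theorem~\ref{thm:main} gives the upper bound. For the lower bound, colour the edge $x_iy_j$ of $K_{5,5}$ with the $(i,j)$ entry of
\[
\begin{pmatrix}
4&4&3&2&1\\
2&3&4&4&1\\
1&3&1&2&4\\
2&1&3&1&4\\
3&2&2&3&4
\end{pmatrix}.
\]
Every entry is the only one of its value in its row or in its column, so every monochromatic component is a star. Replace each vertex by $n-1$ copies. In the resulting colouring of $K_{5(n-1),5(n-1)}$, each monochromatic component has a cover of size at most $n-1$, and hence contains no path on $2n$ vertices.
\end{proof}

\section{Concluding remarks and open problems}\label{sec:remarks}

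The colouring of $K_{5,5}$ above explains the choice of weights. Take $n=1$ and $W=5$. Each colour consists of three stars, two centred at special vertices and one centred at $x_5$ or $y_5$. The special vertices give all their weight to one colour, while $x_5$ and $y_5$ each split theirs equally between two. Every colour therefore receives $2W+W/2$, which is exactly the bound in the first of the two final cases in the proof of Theorem~\ref{thm:cm}.

Our argument bypasses the three-colour theorem of \cite{bls3} but does not reprove it, since conditions (b) and (c) fail for $k=3$. For $k\ge5$ the binding condition is (a), which ensures that some colour has more than $n$ special vertices. Thus Theorem~\ref{thm:better} reaches the threshold identified in \cite{bls} as the natural limit of counting special vertices, and going below it seems to need a further idea. The first case left open is $k=5$, where a construction in \cite{bls} gives the lower bound $(6.5-o(1))n$ and Theorem~\ref{thm:better} gives an upper bound with coefficient $3+\sqrt{14}<6.75$.

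\end{document}
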